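# The sets of stationary solutions of Fokker–Planck–Kolmogorov equations: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogachev, Röckner and Shaposhnikov asked which dimensions are possible for the simplex of probability solutions of $\Delta\rho-\operatorname{div}(b\rho)=0$ on $\mathbb R^d$. We show that for every $d\ge2$ every finite dimension occurs with a smooth drift $b$. More generally, we determine all possible cones of nonnegative solutions, together with their mass functionals. For $d\ge3$ every metrizable Choquet simplex occurs as a base. For $d=2$ the bases are exactly the simplices of probability measures on closed subsets of the circle. We also construct an equation that has a nonzero integrable solution but no probability solution.

## 1. Introduction

Let $b\in C^\infty(\mathbb R^d;\mathbb R^d)$ and consider the stationary Fokker–Planck–Kolmogorov equation
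$$\Delta\rho-\operatorname{div}(b\rho)=0.\tag{1}$$
Distributional solutions are smooth, and nonzero nonnegative solutions are strictly positive. Let $\mathcal C(b)$ be the cone of nonnegative solutions on $\mathbb R^d$. We give it the topology of $L^1_{\rm loc}$, which on solutions coincides with that of $C^\infty_{\rm loc}$. Let $\mathcal P(b)\subset\mathcal C(b)$ be the set of *probability solutions*, those with integral $1$.

### Previous results

The uniqueness problem for (1) goes back to Kolmogorov; see [2, Chapter 4] and [4]. For $d=1$ there is at most one probability solution. For $d\ge2$, Bogachev, Röckner and Stannat [5] showed that uniqueness can fail. Shaposhnikov [12] gave sufficient conditions for the existence of several, or infinitely many, linearly independent probability solutions. Krasovitskii [9] obtained further examples from degenerate boundary value problems.

Bogachev, Röckner and Shaposhnikov [3] asked which dimensions the simplex $\mathcal P(b)$ can have. The nonuniqueness results above bound the dimension only from below. To my knowledge, no smooth drift was known for which $\mathcal P(b)$ is finite-dimensional and has more than one point.

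For Schrödinger equations on a punctured disc, Nakai and Tada [11] prescribed the number of extreme rays of the cone of positive solutions. That problem has no integrability constraint and concerns only a cardinality.

### New results

Write $\operatorname{Prob}(X)$ for the probability measures on a compact metric space $X$, with the weak topology. Let $K$ be a nonempty metrizable compact convex subset of a locally convex space. It is a *Choquet simplex* if the cone $\{(tk,t):t\ge0,\ k\in K\}$ is a lattice in its own order.

Given $m:K\to(0,\infty]$, we say that $b$ **realizes** $(K,m)$ if there is a continuous affine map $\Phi:K\to\mathcal C(b)\setminus\{0\}$ such that

- every nonzero $\rho\in\mathcal C(b)$ equals $t\Phi(k)$ for a unique pair $t>0$, $k\in K$;
- $\int_{\mathbb R^d}\Phi(k)\,dx=m(k)$ for all $k\in K$.

Then $\mathcal P(b)=\{\Phi(k)/m(k):m(k)<\infty\}$. Every smooth drift realizes some pair (Section 6).

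**Theorem 1.** *Let $d\ge2$. A pair $(K,m)$ is realized by a smooth drift on $\mathbb R^d$ if and only if*

1. *$K$ is a Choquet simplex;*
2. *$m$ is affine and lower semicontinuous;*
3. *in the case $d=2$, $K$ is affinely homeomorphic to $\operatorname{Prob}(X)$ for a closed subset $X$ of the circle.*

Take $m\equiv1$. Then $\Phi$ is continuous into $L^1(\mathbb R^d)$ by Scheffé's lemma, and we obtain the answer to the question of [3].

**Corollary 2.** *For every $d\ge2$ and $n\ge1$ there is a smooth drift for which $\mathcal P(b)$ is the convex hull of exactly $n$ linearly independent solutions. For $d\ge3$, every metrizable Choquet simplex is affinely homeomorphic to some $\mathcal P(b)$ with the $L^1$ metric. In these examples all nonnegative solutions are integrable.*

The same method gives an example of a different kind, which also appears to be new.

**Theorem 3.** *For every $d\ge2$ there is a smooth drift for which (1) has a nonzero solution in $L^1(\mathbb R^d)$ but has no probability solution.*

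### Method

We start from the idea of Bogachev and Shaposhnikov [6]: a nonnegative solution has a boundary *measure* on each inner domain, and is recovered from that measure by a well-posed Dirichlet problem. Thus $\mathcal C(b)$ is an inverse limit of cones of measures on concentric spheres.

We show that, by choosing the drift in a shell, one can approximately prescribe both the map from outer to inner boundary measures and the mass in the shell. The approximation is uniform over all outer probability measures. This uniformity is what excludes unwanted solutions.

We also use enhancement of diffusion by shear flows (Taylor [14]), in the form of lamination (see [13]). The use of the Lazar–Lindenstrauss theorem [10] follows realization theorems in topological dynamics [7, 8]. The planar obstruction uses a nodal-set argument of Radó–Kneser–Choquet type.

## 2. Measures as boundary data

Throughout, $d\ge2$, $B_R=\{|x|<R\}$, $\mathbb S$ is the unit sphere, and $\sigma$ is its normalized surface measure. Fix $p>d$ and put $p'=p/(p-1)$. We use the following smooth case of [6, Theorems 2.1, 2.4, 3.1 and Corollary 3.2].

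> Let $b\in C^\infty(\overline B_R)$. For every finite signed measure $\eta$ on $\mathbb S$ there is a unique $\rho=P_R^b\eta\in L^{p'}(B_R)$ such that
> $$\int_{B_R}(\Delta u+b\cdot\nabla u)\rho\,dx=|\partial B_R|\int_{\mathbb S}\partial_\nu u(R\theta)\,\eta(d\theta)\tag{2}$$
> for all $u\in W^{2,p}(B_R)$ vanishing on $\partial B_R$. One has $\|\rho\|_{L^{p'}}\le C\|\eta\|_{TV}$, and $\rho\ge0$ if $\eta\ge0$. Every nonnegative solution of (1) near $\overline B_R$ equals $P_R^b\eta$ in $B_R$ for some $\eta\ge0$.

We record three consequences.

**(P1)** $P_R^b$ is injective, because $\partial_\nu u$ in (2) can be any smooth function.

**(P2)** If $\eta_j\to\eta$ weakly, then $P_R^b\eta_j\to P_R^b\eta$ in $L^1(B_R)$. Indeed, the bound and uniqueness give weak convergence in $L^{p'}$. Interior estimates give locally uniform convergence, and the $L^{p'}$ bound gives uniform integrability. In particular, $P_R^b\eta=\int P_R^b\delta_y\,\eta(dy)$.

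**(P3)** For smooth $f$, $P_R^b(f\sigma)$ is the classical solution with $\rho(R\theta)=f(\theta)$, which exists by uniqueness and the Fredholm alternative. It is smooth on $\overline B_R$, and strictly positive there if $f>0$.

We shall construct drifts from matrix fields. If $w>0$ is smooth and $\Omega$ is a smooth skew-symmetric matrix field, put
$$J_i=\sum_j\partial_j\Omega_{ij},\qquad b=\frac{\nabla w+J}{w}.\tag{3}$$
Since $\operatorname{div}J=0$ and $\operatorname{div}(\Omega\nabla v)=-J\cdot\nabla v$, we have
$$\Delta(wv)-\operatorname{div}(bwv)=\operatorname{div}\big((wI+\Omega)\nabla v\big).\tag{4}$$

Conversely, let $w$ be a smooth positive solution of (1) on $\overline B_R$. Then $J=bw-\nabla w$ is divergence free, and (3) holds with
$$\Omega_{ij}(x)=\int_0^1t^{d-2}\big(J_i(tx)x_j-J_j(tx)x_i\big)\,dt.\tag{5}$$

## 3. Shear flows imitate conductivity

Let $D'$ be a ball. For a bounded measurable matrix field $A$ with uniformly positive symmetric part, let
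$$G_A:H^{-1}(D')\to H^1_0(D')$$
be the inverse of $-\operatorname{div}(A\nabla\,\cdot)$.

Fix a positive $w\in C^\infty(\overline{D'})$. In this section all coefficient fields have symmetric part at least $wI$, so the operators $G_A$ are uniformly bounded. We give them the strong operator topology of maps $H^{-1}\to L^2$. By uniform boundedness, this is also the topology of uniform convergence on compact subsets of $H^{-1}$.

We have
$$A_j\to A\text{ boundedly a.e.}\quad\Longrightarrow\quad G_{A_j}\to G_A,\tag{6}$$
because $G_{A_j}F-G_AF=G_{A_j}\operatorname{div}\big((A_j-A)\nabla G_AF\big)$.

**Lemma 4.** *Let $U\subset D'$ be open and let $\Omega$ be a smooth skew field on $\overline{D'}$. Let $E$ be a bounded measurable field of symmetric nonnegative matrices that vanishes outside $U$. Then $G_{wI+\Omega+E}$ lies in the closure of*
$$\{G_{wI+\Omega+\Omega'}:\ \Omega'\in C_c^\infty(U)\text{ skew}\}.$$

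*Proof.* By (6), cutting off and mollifying, we may assume $E\in C_c^\infty(U)$. Approximate $E$ uniformly by $\sum_i\chi_i^2E(x_i)$, where $\sum_i\chi_i^2=1$ is a fine smooth partition of unity and $x_i\in\operatorname{supp}\chi_i$. Diagonalizing each $E(x_i)$, we may assume that $E$ is a finite sum of terms $s^2e\otimes e$, with $s\in C_c^\infty(U)$ and $e$ a constant unit vector.

By induction on the number of terms, it suffices to approximate $G_{A+s^2e\otimes e}$, for smooth $A$, by operators $G_{A+\Omega'}$. Choose a unit vector $\xi\perp e$ and put
$$a=\xi\cdot A\xi,\qquad t=s\sqrt{2a},\qquad Z=e\otimes\xi-\xi\otimes e,\qquad A_N=A+t\cos(N\xi\cdot x)Z.$$
For $u\in C_c^\infty(D')$ define
$$F=-\operatorname{div}\big((A+s^2e\otimes e)\nabla u\big),\qquad \gamma=\frac ta\,e\cdot\nabla u,\qquad u_N=u+\frac\gamma N\sin(N\xi\cdot x).$$
Using $Z\xi=e$ and $t\gamma/2=s^2e\cdot\nabla u$, we find
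$$A_N\nabla u_N=(A+s^2e\otimes e)\nabla u+\cos(N\xi\cdot x)Y_1+\cos(2N\xi\cdot x)Y_2+O(1/N)$$
uniformly, where $Y_1=\gamma A\xi+tZ\nabla u$ and $Y_2=s^2(e\cdot\nabla u)e$.

Both $Y_1$ and $Y_2$ are orthogonal to $\xi$. Hence
$$\operatorname{div}\big(\cos(jN\xi\cdot x)Y_j\big)=\cos(jN\xi\cdot x)\operatorname{div}Y_j,\qquad j=1,2.$$
This tends to $0$ weakly in $L^2$, and so strongly in $H^{-1}$. Therefore $-\operatorname{div}(A_N\nabla u_N)\to F$ in $H^{-1}$, and $G_{A_N}F-u_N\to0$ in $H^1_0$. Thus $G_{A_N}F\to u$ in $L^2$. Such $F$ are dense in $H^{-1}$, which finishes the proof. ∎

## 4. Extending the drift across a shell

### A model kernel

Let $h_y$, $y\in\mathbb S$, be the Poisson kernel of the Laplacian in $B_T$ with pole $Ty$, normalized by $h_y(0)=1$. Thus $h_y=P_T^0\delta_y$.

For $0<\beta\le1$ consider the annulus $\mathcal A=\{Te^{-\beta}<|x|<T\}$. Let $N_y$ be the harmonic function in $\mathcal A$ such that

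- its normal derivative vanishes on the inner sphere;
- $N_y-h_y$ is smooth on $\overline{\mathcal A}$ and vanishes on the outer sphere.

For smooth $f$, the function $Nf=\int N_yf(y)\,\sigma(dy)$ solves the mixed problem with outer Dirichlet data $f$ and zero inner Neumann data. The maximum principle and Hopf's lemma show that $N_y>0$, including on the inner sphere. By orthogonal invariance, $N_y(r\theta)$ depends only on $r$ and $y\cdot\theta$.

Put
$$g_\beta(y,\theta)=N_y(Te^{-\beta}\theta).$$
This kernel is smooth, positive, symmetric and independent of $T$. By separation of variables, it acts on spherical harmonics of degree $\ell$ as multiplication by
$$\lambda_0=1,\qquad \lambda_\ell=\frac{2\ell+d-2}{(\ell+d-2)e^{\ell\beta}+\ell e^{-(\ell+d-2)\beta}}\quad(\ell\ge1).\tag{7}$$
It is an approximate identity as $\beta\to0$, since
$$\int g_\beta(y,\theta)|\theta-y|^2\sigma(d\theta)=2(1-\lambda_1)\to0.$$

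If $d=2$, then $\lambda_\ell=1/\cosh(\ell\beta)$. Let $s\in[0,\pi]$ be the angle between $y$ and $\theta$. Poisson summation gives
$$g_\beta(y,\theta)=\frac\pi\beta\sum_{j\in\mathbb Z}\operatorname{sech}\frac{\pi(s+2\pi j)}{2\beta}\ \asymp\ \frac1\beta e^{-\pi s/(2\beta)},\tag{8}$$
with absolute constants.

### The extension result

Call a finite nonnegative measure $\Pi$ on $\mathbb S\times\mathbb S$ *admissible* if $d\ge3$, or if $d=2$ and $\Pi$ is carried by the diagonal. Define measures $\tau_y$ on $\mathbb S$ by
$$\int f\,d\tau_y=\iint f(\theta)\,g_\beta(y,y')\,\Pi(d\theta,dy').\tag{9}$$

**Proposition 5.** *Let $b\in C^\infty(\overline B_R)$, $T=R+1$ and $0<\beta\le1$. Let $\Pi$ be admissible, $0\le q\in C(\mathbb S)$ and $\varepsilon>0$. There are an extension $b'\in C^\infty(\overline B_T)$ of $b$ and a constant $\Lambda>0$ such that $\rho_y=\Lambda P_T^{b'}\delta_y$ satisfies, for every $y\in\mathbb S$,*
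$$\|\rho_y-P_R^b\tau_y\|_{L^1(B_R)}\le\varepsilon,\qquad\Big|\int_{B_T\setminus B_R}\rho_y\,dx-q(y)\Big|\le\varepsilon.$$

*Proof.* Write $D=B_R$, $D'=B_T$ and $\Sigma=D'\setminus\overline D$. It is enough to obtain the estimates with $4\varepsilon$ in place of $\varepsilon$.

**Step 1: reduction.** We may assume that $q$ is smooth. By (P2), the map $(\Pi,y)\mapsto P_R^b\tau_y\in L^1(D)$ is jointly continuous. Since $\mathbb S$ is compact, it suffices to treat a weakly dense set of admissible measures. We take
$$\Pi=(\mathrm{id},\varphi)_*(f\sigma),$$
where $f>0$ is smooth and $\varphi$ is a diffeomorphism of $\mathbb S$ smoothly isotopic to the identity.

For $d=2$, density holds with $\varphi=\mathrm{id}$. For $d\ge3$, first approximate $\Pi$ by a finite sum $\sum a_i\delta_{(\theta_i,y_i)}$ with distinct $\theta_i$ and distinct $y_i$. On a connected manifold of dimension at least two, diffeomorphisms isotopic to the identity act transitively on ordered tuples of distinct points. So we can choose $\varphi$ with $\varphi(\theta_i)=y_i$, and then let $f\sigma\to\sum a_i\delta_{\theta_i}$.

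Now $\tau_y=g_\beta(y,\varphi(\cdot))f\sigma$. Put $w_0=P_R^b(f\sigma)$. Let $\Omega_0$ be the skew field (5) associated with $b$ and $w_0$, and put $A_0=w_0I+\Omega_0$ on $\overline D$.

**Step 2: the model solutions.** Choose a diffeomorphism $\Psi:\overline\Sigma\to\overline{\mathcal A}$ of the form
$$\Psi(r\theta)=\hat r(r)\,\varphi_r(\theta).$$
Here $\hat r:[R,T]\to[Te^{-\beta},T]$ is a diffeomorphism equal to the identity near $T$, and $\varphi_r$ is an isotopy with $\varphi_R=\varphi$ and $\varphi_r=\mathrm{id}$ for $r$ near $T$. Put
$$H=|\det D\Psi|\,(D\Psi)^{-1}(D\Psi)^{-\mathsf T}.$$
This field is symmetric and uniformly positive, and $H=I$ near $\partial D'$. Define
$$V_y=\frac{P_R^b\tau_y}{w_0}\ \text{ in }D,\qquad V_y=N_y\circ\Psi\ \text{ in }\Sigma.$$

Both expressions equal $g_\beta(y,\varphi(\theta))$ at $R\theta$, so $V_y\in H^1_{\rm loc}(D')$. By (4), $\operatorname{div}(A_0\nabla V_y)=0$ in $D$, and $\|V_y\|_{H^1(D)}$ is bounded uniformly in $y$. A change of variables and the Neumann condition give
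$$\int_\Sigma H\nabla V_y\cdot\nabla\psi\,dx=0\qquad\text{for all }\psi\in C_c^\infty(D').\tag{10}$$

**Step 3: the mass density.** Let $W(r\theta)=\omega(r)q(\theta)$, where $\omega\ge0$ is smooth, $\int\omega(|x|)\,dx=1$, and $\omega$ is supported just below $r=T$, in the region where $\Psi=\mathrm{id}$. Since $N_y(r\theta)=N_\theta(ry)$,
$$\int_\Sigma WV_y\,dx=\int\omega(|x|)\,(Nq)(|x|y)\,dx.$$
The function $Nq$ is continuous up to the outer sphere. So we can fix $\omega$, supported close enough to $T$, such that
$$\sup_y\Big|\int_\Sigma WV_y\,dx-q(y)\Big|\le\varepsilon.\tag{11}$$

**Step 4: a highly conducting shell.** Suppose $A$ is bounded and uniformly elliptic on $D'$, and equals $\Lambda I$ on a collar of $\partial D'$. Let $\chi$ be a smooth cutoff supported in that collar and equal to $1$ near $\partial D'$. There is a unique weak solution $V_y^A$ of $\operatorname{div}(A\nabla V)=0$ in $D'$ with $V_y^A-\chi h_y\in H^1_0(D')$, namely
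$$V_y^A=\chi h_y+G_AF_y,\qquad F_y=\Lambda\Delta(\chi h_y)\in C_c^\infty(D').\tag{12}$$
It does not depend on $\chi$. The family $\{F_y\}$ is compact in $H^{-1}$. The family $\{V_y^A\}$ is uniformly integrable, because the $h_y$ are rotations of one integrable function.

Let $A_\Lambda=A_0$ on $D$ and $A_\Lambda=\Lambda H$ on $\Sigma$. The difference $z_y=V_y^{A_\Lambda}-V_y$ belongs to $H^1_0(D')$. By (10) and density,
$$\int_{D'}A_\Lambda\nabla z_y\cdot\nabla\psi\,dx=-\int_DA_0\nabla V_y\cdot\nabla\psi\,dx\qquad\text{for all }\psi\in H^1_0(D').$$
Taking $\psi=z_y$ gives
$$\|\nabla z_y\|_{L^2(D)}^2+\Lambda\|\nabla z_y\|_{L^2(\Sigma)}^2\le C\|\nabla z_y\|_{L^2(D)},$$
with $C$ independent of $y$ and $\Lambda$.

Since $z_y$ vanishes on $\partial D'$, Poincaré's inequality yields $\|z_y\|_{H^1(\Sigma)}=O(\Lambda^{-1/2})$. Its trace on $\partial D$ is therefore $O(\Lambda^{-1/2})$ in $H^{1/2}$. As $\operatorname{div}(A_0\nabla z_y)=0$ in $D$, we also get $\|z_y\|_{H^1(D)}=O(\Lambda^{-1/2})$.

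Fix $\Lambda$ so large that $\Lambda H\ge(1+\max w_0+\max W)I$ on $\Sigma$ and
$$\sup_y\Big(\int_Dw_0|z_y|\,dx+\int_\Sigma W|z_y|\,dx\Big)\le\varepsilon.\tag{13}$$

**Step 5: the weight.** There is a positive $w\in C^\infty(\overline{D'})$ such that
$$w=w_0\text{ on }\overline D,\qquad w=\Lambda\text{ near }\partial D',\qquad wI\le\Lambda H\text{ on }\Sigma,$$
and
$$\sup_y\int_\Sigma|w-W|\,|V_y^{A_\Lambda}|\,dx\le\varepsilon.\tag{14}$$

To construct it, patch three functions by a radial partition of unity:

- a smooth extension of $w_0$, used only within distance $1/j$ of $\overline D$;
- the function $W+1/j$, used in a compact part of $\Sigma$;
- the constant $\Lambda$, used only within distance $1/j$ of $\partial D'$.

For large $j$ the matrix inequality holds, by the choice of $\Lambda$ and because $H=I$ near $\partial D'$. The patched functions converge boundedly and pointwise to $W$ on $\Sigma$. Uniform integrability then gives (14) for large $j$.

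**Step 6: replacing the conductivity by a drift.** Choose $T_1\in(R,T)$ such that $w=\Lambda$ and $H=I$ for $|x|\ge T_1$. Put $U=\{R<|x|<T_1\}$. Then
$$A_\Lambda=wI+\mathbf 1_D\Omega_0+E,\qquad E=\mathbf 1_\Sigma(\Lambda H-wI)\ge0,$$
and $E$ vanishes outside $U$.

The field $\mathbf 1_D\Omega_0$ is a bounded a.e. limit of smooth skew fields that equal $\Omega_0$ on $\overline D$ and vanish for $|x|\ge T_1$. Apply (6), Lemma 4 and (12), with one fixed cutoff $\chi$ supported in $\{|x|>T_1\}$. We obtain a smooth skew field $\Omega$, equal to $\Omega_0$ on $\overline D$ and to $0$ for $|x|\ge T_1$, such that $A=wI+\Omega$ satisfies
$$\sup_y\int_{D'}w\,|V_y^A-V_y^{A_\Lambda}|\,dx\le\varepsilon.\tag{15}$$

Define $b'$ from $w$ and $\Omega$ by (3). Then $b'=b$ on $\overline D$, and $b'=0$ near $\partial D'$. By (4), $\rho_y:=wV_y^A$ solves (1) in $D'$ with drift $b'$.

It remains to identify its boundary measure. The function $\zeta=\rho_y-\Lambda h_y$ is smooth on $\overline{D'}$ and vanishes on the boundary, and $b'\rho_y$ has compact support. For $u$ as in (2),
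$$\int_{D'}(\Delta u+b'\cdot\nabla u)\rho_y=\Lambda\int_{D'}h_y\Delta u+\int_{D'}u\big(\Delta\zeta-\operatorname{div}(b'\rho_y)\big)=\Lambda|\partial D'|\,\partial_\nu u(Ty).$$
Thus $\rho_y=\Lambda P_T^{b'}\delta_y$. The first required estimate follows from (13) and (15). The second follows from (11), (13), (14) and (15). ∎

## 5. Proof of Theorem 1: sufficiency

We first put Proposition 5 in a form suited to iteration. Let $X,X'\subset\mathbb S$ be nonempty closed sets, and let $\Theta:\operatorname{Prob}(X')\to\operatorname{Prob}(X)$ be affine. Assume that either

- $d\ge3$ and $X,X'$ are finite; or
- $d=2$, $X=X'$ and $\Theta=\mathrm{id}$.

**Lemma 6.** *Let $b\in C^\infty(\overline B_R)$ and $0<c\in C(\mathbb S)$, and put $Q\eta=P_R^b(c\eta)$. Let $0\le q\in C(X')$ and $\varepsilon>0$. There are a smooth extension $b'$ of $b$ to $\overline B_{R+1}$ and $0<c'\in C(\mathbb S)$ such that $Q'\eta=P_{R+1}^{b'}(c'\eta)$ has the following properties.*

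*(a) $\|Q'\eta-Q\Theta\eta\|_{L^1(B_R)}\le\varepsilon$ for all $\eta\in\operatorname{Prob}(X')$.*

*(b) $\big|\int_{B_{R+1}\setminus B_R}Q'\eta\,dx-\int q\,d\eta\big|\le\varepsilon$ for all $\eta\in\operatorname{Prob}(X')$.*

*(c) For every $\eta\in\operatorname{Prob}(\mathbb S)$ there is $\kappa\in\operatorname{Prob}(X)$ with $\|Q'\eta-Q\kappa\|_{L^1(B_R)}\le\varepsilon$.*

*Proof.* We define an admissible measure $\Pi_0$ on $X\times\mathbb S$.

- If $d\ge3$, use a partition of unity to extend $y\mapsto\Theta\delta_y$ from $X'$ to a continuous map $\mathbb S\ni y\mapsto\mu_y\in\operatorname{Prob}(X)$. Put $\Pi_0(d\theta,dy')=\mu_{y'}(d\theta)\sigma(dy')$.
- If $d=2$, take a probability measure $\mu$ with support exactly $X$, and put $\Pi_0=(\mathrm{id},\mathrm{id})_*\mu$.

Write the measures (9) associated with $\Pi_0$ as $a(y)\kappa_y$, where $a$ is continuous and positive and $\kappa_y\in\operatorname{Prob}(X)$.

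As $\beta\to0$, we have $\kappa_y\to\Theta\delta_y$ weakly, uniformly for $y\in X'$. For $d\ge3$ this holds because $g_\beta$ is an approximate identity. For $d=2$, let $I(y,r)$ be the open arc of radius $r$ about $y\in X$. By (8),
$$\kappa_y\big(\mathbb S\setminus I(y,2r)\big)\le\frac{Ce^{-\pi r/(2\beta)}}{\mu(I(y,r))},$$
and $\inf_{y\in X}\mu(I(y,r))>0$ by compactness.

By (P2) we can therefore fix $\beta$ such that
$$\|Q\kappa_y-Q\Theta\delta_y\|_{L^1(B_R)}\le\varepsilon/2\qquad(y\in X').$$
Extend $q$ to a nonnegative continuous function on $\mathbb S$. Apply Proposition 5 to the measure $c(\theta)\Pi_0$, the function $aq$ and the error $(\varepsilon/2)\min a$. With $c'=\Lambda/a$ we get, for all $y\in\mathbb S$,
$$\|Q'\delta_y-Q\kappa_y\|_{L^1(B_R)}\le\frac\varepsilon2,\qquad\Big|\int_{B_{R+1}\setminus B_R}Q'\delta_y\,dx-q(y)\Big|\le\frac\varepsilon2.$$
Integrating against $\eta$ proves (a), (b) and (c), with $\kappa=\int\kappa_y\,\eta(dy)$. ∎

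Now let $(K,m)$ satisfy conditions 1–3 of Theorem 1.

### Representing the pair

There are closed sets $X_n\subset\mathbb S$, continuous affine surjections $\alpha_n:K\to\operatorname{Prob}(X_n)$, and maps $\Theta_n$ of the type allowed in Lemma 6, such that
$$\alpha_n=\Theta_n\alpha_{n+1},\qquad\text{and the }\alpha_n\text{ separate the points of }K.$$

For $d=2$, and for finite-dimensional $K$, take a constant sequence. Otherwise use the Lazar–Lindenstrauss theorem [10, Corollary, p. 186]: every infinite-dimensional metrizable Choquet simplex is affinely homeomorphic to the inverse limit of a sequence of finite-dimensional simplices under affine surjections. Identify the vertices of each of these simplices with distinct points of $\mathbb S$.

Fix a metric on $K$. Let $\gamma_n$ be $1/n$ plus the supremum of the diameters of the fibres of $\alpha_n$. By compactness, $\gamma_n\to0$.

A lower semicontinuous affine function on a metrizable compact convex set, with values in $(-\infty,\infty]$, is the pointwise limit of an increasing sequence of continuous affine functions. This is [1, Corollary I.1.4] combined with the Lindelöf property. Since $\inf m>0$, after subtracting small constants we get continuous affine functions
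$$0<m_1<m_2<\cdots,\qquad m_n\to m.$$

The functions $k\mapsto\int f\,d\alpha_j(k)$, with $j\ge1$ and $f\in C(X_j)$, form a linear space that contains the constants and separates points. It is dense among continuous affine functions. Indeed, the positive and negative parts of an annihilating measure have equal mass and equal barycentre, so the measure annihilates all continuous affine functions.

After perturbing the $m_n$ slightly and passing to a subsequence of the $\alpha_n$, we may thus assume that
$$m_n(k)=\int f_n\,d\alpha_n(k),\qquad f_n\in C(X_n).$$

### The induction

We construct $b$ on $\overline B_n$ and positive functions $c_n\in C(\mathbb S)$. Write
$$Q_n\eta=P_n^b(c_n\eta),\qquad\Phi_n=Q_n\circ\alpha_n,\qquad M_n(k)=\int_{B_n}\Phi_n(k)\,dx.$$
We maintain the inequality $M_n<m_n$. Start with $b=0$ on $\overline B_1$ and a small constant $c_1$.

Suppose stage $n$ is complete. If $\Phi_n(k)=t\Phi_n(k')$, then $\alpha_n(k)=t\alpha_n(k')$ by (P1). This forces $t=1$ and $\operatorname{dist}(k,k')<\gamma_n$. By compactness there is $s_n\in(0,1]$ such that
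$$\|\Phi_n(k)-t\Phi_n(k')\|_{L^1(B_n)}\ge s_n\quad\text{if }0\le t\le1\text{ and }\operatorname{dist}(k,k')+1-t\ge\gamma_n.\tag{16}$$

Choose $\varepsilon_n>0$ with
$$\varepsilon_n\le2^{-n-2}\min(s_1,\dots,s_n),\qquad2\varepsilon_n<\min_K(m_{n+1}-m_n).$$
The positive function $m_n-M_n$ factors through $\alpha_n$, hence through $\alpha_{n+1}$. As $\alpha_{n+1}$ is onto,
$$m_n(k)-M_n(k)=\int q_n\,d\alpha_{n+1}(k)\qquad\text{for some }0<q_n\in C(X_{n+1}).$$

Apply Lemma 6 with $R=n$ and the data $\Theta_n,c_n,q_n,\varepsilon_n$. This defines stage $n+1$. Parts (a) and (b) give, for all $k$,
$$\|\Phi_{n+1}(k)-\Phi_n(k)\|_{L^1(B_n)}\le\varepsilon_n,\qquad|M_{n+1}(k)-m_n(k)|\le2\varepsilon_n.\tag{17}$$
In particular $M_{n+1}<m_{n+1}$, and the induction continues. Each drift extends the preceding one, so we obtain $b\in C^\infty(\mathbb R^d;\mathbb R^d)$.

### The limit

Put $r_n=\sum_{j\ge n}\varepsilon_j$. Then $r_n\le s_n/4$ and $r_n\to0$. By (17), the maps $\Phi_n$ converge in $L^1_{\rm loc}$, uniformly on $K$, to a continuous affine map $\Phi:K\to\mathcal C(b)$ with
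$$\|\Phi(k)-\Phi_n(k)\|_{L^1(B_n)}\le r_n.\tag{18}$$

*Mass.* By (17) and (18), $\int_{\mathbb R^d}\Phi(k)\,dx=\lim M_n(k)=m(k)$. In particular $\Phi(k)\ne0$.

*Uniqueness of the representation.* Let $0\le t\le1$, and suppose that $k\ne k'$ or $t\ne1$. Then (16) applies for large $n$, and (18) gives
$$\|\Phi(k)-t\Phi(k')\|_{L^1(B_n)}\ge s_n/2>0.$$
Hence $(t,k)\mapsto t\Phi(k)$ is injective on $(0,\infty)\times K$.

*There are no other solutions.* Let $0\ne\rho\in\mathcal C(b)$. Taking its boundary measure on $\partial B_{n+1}$, write $\rho=t_nQ_{n+1}\eta_n$ in $B_{n+1}$, with $t_n>0$ and $\eta_n\in\operatorname{Prob}(\mathbb S)$. By Lemma 6(c), the surjectivity of $\alpha_n$ and (18), there is $k_n\in K$ with
$$\|\rho-t_n\Phi(k_n)\|_{L^1(B_n)}\le2r_nt_n.$$
We have $\min_K\int_{B_1}\Phi(k)\,dx>0$, by strict positivity and compactness. Since $r_n\to0$, the $t_n$ are bounded. Along a subsequence $t_n\to t$ and $k_n\to k$, and then $\rho=t\Phi(k)$.

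Thus $b$ realizes $(K,m)$. ∎

## 6. Proof of Theorem 1: necessity

Let $b$ be any smooth drift. Normalize the functions $P_R^b\sigma$ to equal $1$ at the origin. By Harnack's inequality, a subsequence converges as $R\to\infty$ to a positive solution $w$ on $\mathbb R^d$. A function $\rho=wv$ solves (1) exactly when
$$Lv:=\Delta v+\Big(\frac{2\nabla w}{w}-b\Big)\cdot\nabla v=0.$$
Call such $v$ *$L$-harmonic*. The operator $L$ satisfies the maximum principle. By Harnack's inequality, the set
$$K_0=\{v\ge0:\ Lv=0,\ v(0)=1\}$$
is compact and metrizable. So $b$ realizes a pair with base $K_0$.

Suppose $b$ realizes $(K,m)$. Then $m$ is affine, and it is lower semicontinuous by Fatou's lemma. Normalizing $\Phi(k)/w$ at the origin gives a homeomorphism $K\to K_0$. It preserves extreme points, because on both sides they correspond to extreme rays of $\mathcal C(b)$.

### The simplex property

For a continuous function $s$ and a ball $B$, let $\mathcal H_Bs$ be the $L$-harmonic function in $B$ with boundary values $s$. Call $s$ *subharmonic* if $s\le\mathcal H_Bs$ for every ball $B$.

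If $s$ is subharmonic and has an $L$-harmonic majorant on $\mathbb R^d$, then $\mathcal H_{B_R}s$ increases to its least $L$-harmonic majorant $\mathcal Hs$. The map $\mathcal H$ is additive and positively homogeneous.

For nonnegative $L$-harmonic $v_1,v_2$, the function $\max(v_1,v_2)$ is subharmonic and at most $v_1+v_2$. Hence $\mathcal H\max(v_1,v_2)$ is their supremum in the cone, and $v_1+v_2-\mathcal H\max(v_1,v_2)$ is their infimum. So $\mathcal C(b)$ is a lattice, and $K$ is a Choquet simplex. This argument is classical.

### The planar obstruction

**Lemma 7.** *Let $d=2$, let $h$ be an extreme point of $K_0$, and let $v\in K_0$. If $\nabla v(0)=\nabla h(0)$, then $v=h$.*

*Proof.* Suppose $u=h-v\not\equiv0$. By strong unique continuation, $u$ vanishes at $0$ to a finite order, which is at least $2$. The equation $Lu=0$ shows that its leading Taylor term is a homogeneous harmonic polynomial. Hence there are four short segments issuing from $0$ on which, in cyclic order and away from $0$, the function $u$ has the signs $+,-,+,-$.

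The two positive segments lie in different components $U_1,U_2$ of $\{u>0\}$. Otherwise there would be a polygonal Jordan curve in $\{u>0\}\cup\{0\}$ that coincides with these two segments near $0$. One of the negative segments would lie inside the curve, contradicting the minimum principle.

Put $u_i=u\mathbf 1_{U_i}$ for $i=1,2$. These functions are continuous and satisfy $0\le u_i\le h$. They are subharmonic, by the maximum principle on $U_i\cap B$.

Let $a_i=\sup(u_i/h)\in(0,1]$. Since $h$ is extreme and $0\le\mathcal Hu_i\le h$, the function $\mathcal Hu_i$ is a multiple of $h$. It must be the least multiple that majorizes $u_i$, so $\mathcal Hu_i=a_ih$.

The sets $U_1$ and $U_2$ are disjoint, so $u_1/a_1+u_2/a_2\le h$. Applying $\mathcal H$ gives $2h\le h$, a contradiction. ∎

Consider the continuous affine map $\Gamma:K_0\to\mathbb R^2$, $\Gamma v=\nabla v(0)$, and its compact convex image $Y$. Write $\operatorname{ex}$ for the set of extreme points.

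Let $h\in\operatorname{ex}K_0$, and suppose $\Gamma h=(\Gamma v_1+\Gamma v_2)/2$ with $v_1,v_2\in K_0$. Lemma 7 gives $h=(v_1+v_2)/2$, so $v_1=v_2=h$. Thus $\Gamma h\in\operatorname{ex}Y$.

Conversely, the preimage of an extreme point of $Y$ is a nonempty closed face of $K_0$. It contains an extreme point of $K_0$, and by Lemma 7 it contains nothing else. Therefore $\operatorname{ex}K_0=\Gamma^{-1}(\operatorname{ex}Y)$, and $\Gamma$ is injective on this set.

The extreme points of a planar compact convex set form a closed set. This set has at most two points or lies in the Jordan curve $\partial Y$. Hence $\operatorname{ex}K_0$, and so $\operatorname{ex}K$, is compact and homeomorphic to a closed subset $X$ of the circle.

By Bauer's theorem [1, §II.4], a Choquet simplex whose extreme points form a closed set is affinely homeomorphic to the probability measures on that set. This proves condition 3 and completes the proof of Theorem 1. ∎

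## 7. Proof of Theorem 3

Fix $\beta=1$, write $g=g_1$, and let $e_1,e_2$ be orthonormal vectors. Expanding $g$ in spherical harmonics gives
$$\gamma:=g(e_1,e_1)-g(e_1,-e_1)=2\sum_{\ell\text{ odd}}\lambda_\ell d_\ell>0,$$
where $d_\ell$ is the dimension of the space of spherical harmonics of degree $\ell$. Take the admissible measure
$$\Pi=\gamma^{-1}\sum_{\theta\in\{e_1,-e_1,e_2\}}\delta_{(\theta,\theta)}.$$
The kernel $g(y,\theta)$ is positive and depends only on $y\cdot\theta$. So there are constants $s,C>0$ such that the measures (9) satisfy, for all $y\in\mathbb S$,
$$\tau_{e_1}-\tau_{-e_1}=\delta_{e_1}-\delta_{-e_1},\qquad\tau_y\ge s\delta_{e_2},\qquad\tau_y(\mathbb S)\le C.\tag{19}$$

Define $a_1=|B_1|$ and $a_{n+1}=Ca_n+1$. Choose nonnegative $q_n\in C(\mathbb S)$ with
$$q_n(\pm e_1)=0,\qquad q_n(e_2)=1+\frac{1+na_{n+2}}{s}.$$

Start with $b=0$ on $\overline B_1$ and $Q_1=P_1^0$. Choose $\varepsilon_n\in(0,1]$ with
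$$4\sum_n\varepsilon_n<\|Q_1(\delta_{e_1}-\delta_{-e_1})\|_{L^1(B_1)}.$$
Given $Q_n=\Lambda_nP_n^b$, apply Proposition 5 to $\Lambda_n\Pi$, $q_n$ and $\varepsilon_n$. This extends $b$ to $\overline B_{n+1}$ and gives $Q_{n+1}=\Lambda_{n+1}P_{n+1}^b$ with
$$\|Q_{n+1}\delta_y-Q_n\tau_y\|_{L^1(B_n)}\le\varepsilon_n,\qquad\Big|\int_{B_{n+1}\setminus B_n}Q_{n+1}\delta_y\,dx-q_n(y)\Big|\le\varepsilon_n.\tag{20}$$

*There is a nonzero integrable solution.* Extend $u_n=Q_n(\delta_{e_1}-\delta_{-e_1})$ by zero outside $B_n$. By (19), (20) and $q_n(\pm e_1)=0$,
$$\|u_{n+1}-u_n\|_{L^1(\mathbb R^d)}\le4\varepsilon_n.$$
Hence $u_n$ converges in $L^1(\mathbb R^d)$ to a solution of (1). The limit is nonzero by the choice of the $\varepsilon_n$.

*There is no probability solution.* By induction, (19) and (20) give $\int_{B_1}Q_n\delta_y\,dx\le a_n$ for all $y$. They also give
$$\int_{B_{n+1}}Q_{n+2}\delta_y\,dx\ \ge\ s\int_{B_{n+1}}Q_{n+1}\delta_{e_2}\,dx-1\ \ge\ s\big(q_n(e_2)-1\big)-1=na_{n+2}.$$
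Every $\rho\in\mathcal C(b)$ equals $Q_{n+2}\eta$ in $B_{n+2}$ for some $\eta\ge0$. Integrating the last two bounds against $\eta$ yields
$$\int_{B_{n+1}}\rho\,dx\ge n\int_{B_1}\rho\,dx\qquad\text{for all }n.$$
So every nonzero nonnegative solution has infinite mass. ∎

## References

1. E. M. Alfsen, *Compact Convex Sets and Boundary Integrals*, Springer, 1971.
2. V. I. Bogachev, N. V. Krylov, M. Röckner, S. V. Shaposhnikov, *Fokker–Planck–Kolmogorov Equations*, Amer. Math. Soc., 2015.
3. V. I. Bogachev, M. Röckner, S. V. Shaposhnikov, On uniqueness problems related to elliptic equations for measures, *J. Math. Sci.* 176 (2011), no. 6.
4. V. I. Bogachev, M. Röckner, S. V. Shaposhnikov, Kolmogorov problems on equations for stationary and transition probabilities of diffusion processes, *Theory Probab. Appl.* 68 (2023), 342–369.
5. V. I. Bogachev, M. Röckner, W. Stannat, Uniqueness of solutions of elliptic equations and uniqueness of invariant measures of diffusions, *Sb. Math.* 193 (2002).
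6. V. I. Bogachev, S. V. Shaposhnikov, The Dirichlet problem for double divergence form elliptic equations with measures as boundary conditions, arXiv preprint, April 2026.
7. M. I. Cortez, J. Rivera-Letelier, Choquet simplices as spaces of invariant probability measures on post-critical sets, arXiv:0901.3835.
8. T. Downarowicz, The Choquet simplex of invariant measures for minimal flows, *Israel J. Math.* 74 (1991).
9. T. I. Krasovitskii, Degenerate elliptic equations and nonuniqueness of solutions to the Kolmogorov equation, *Dokl. Math.* 100 (2019).
10. A. J. Lazar, J. Lindenstrauss, Banach spaces whose duals are $L_1$ spaces and their representing matrices, *Acta Math.* 126 (1971).
11. M. Nakai, T. Tada, The distribution of Picard dimensions, *Kodai Math. J.* 7 (1984).
12. S. V. Shaposhnikov, On nonuniqueness of solutions to elliptic equations for probability measures, *J. Funct. Anal.* 254 (2008).
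13. L. Tartar, *The General Theory of Homogenization*, Springer, 2009.
14. G. I. Taylor, Dispersion of soluble matter in solvent flowing slowly through a tube, *Proc. Roy. Soc. London A* 219 (1953).
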